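\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\PP{\mathbb P}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\LL{\mathbb L}
\def\TT{\mathbb T}
\def\A{\mathcal A}
\def\OO{\mathcal O}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\gl{\mathfrak{gl}}
\def\rr{\mathbf r}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Area}{Area}

\title[Scaling invariant generalizations of the pentagram map]{On scaling invariant generalizations of the pentagram map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all local, projectively natural maps on polygons in $\PP^n$ that are invariant under a nontrivial scaling of the projective invariants. Up to a shift of the indices they are the iterates of the short-diagonal and dented pentagram maps, and the scaling is unique unless the map is a shift. There is no bound on the number of vertices used by the map, and the map is not assumed to be algebraic or invertible. We also classify the invariant maps on corrugated polygons, and the rational ones for invariants built from nonconsecutive vertices, where we find exactly the long-diagonal maps.
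\end{abstract}

\maketitle

\section{Introduction}

The pentagram map sends a polygon $(x_k)$ in the projective plane to the polygon with vertices $\overline{x_kx_{k+2}}\cap\overline{x_{k+1}x_{k+3}}$. It was introduced in \cite{S1}, and its complete integrability was proved in \cite{OST,So}. These proofs rest on a symmetry \cite{S2,OST}: the map commutes with a one-parameter group that rescales the projective invariants. Every projectively natural map preserves the monodromy of a twisted polygon, so a map with this symmetry also preserves the conjugacy classes of the monodromies of all the rescaled polygons. The scaling parameter thus becomes the spectral parameter of a Lax representation.

The same route has been followed in higher dimensions. The authors of \cite{KS1} defined the short-diagonal map in $\PP^n$ and conjectured that it is invariant under a scaling for every $n$. Mar\'\i~Beffa proved this in \cite{M2}. Scalings were later found for the $n-1$ dented maps \cite{KS2} and for a map on Grassmannians \cite{FM}. The author of \cite{I} attached a scaling invariant map to each pair of disjoint arithmetic progressions with the same difference. These maps act on corrugated polygons, and they include the short-diagonal maps, the inverses of the dented maps and the maps of \cite{GSTV}. Their projections are the long-diagonal maps of \cite{IK}.

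Each of these results starts from a given map and exhibits a scaling. The closing section of \cite{M2} expresses the expectation that less symmetric constructions, such as the discretizations of higher Adler--Gel'fand--Dickey (AGD) flows in \cite{M1}, will have none. There is numerical evidence of non-integrability for several maps \cite{KS3}, and exponential degree growth has been proved for some planar ones \cite{W}. To our knowledge, however, it was not known which maps have a scaling, which scalings occur, or whether a scaling determines its map, even in the plane.

In this paper we answer these three questions. Lifts of the vertices of a polygon in $\PP^n$ satisfy relations $\sum_{j=0}^{n+1}a_k^jV_{k+j}=0$. A scaling is a substitution $a_k^j\to t^{w_j}a_k^j$ with arbitrary complex exponents, and it is trivial when $w_j$ is an affine function of $j$. We allow any projectively natural construction, rational or merely meromorphic, of a new vertex from finitely many neighboring ones, provided the new polygon is in general position. We prove that \emph{such a map, if it is not a shift, is invariant under a nontrivial scaling if and only if it is a shifted iterate of the short-diagonal map or of a dented map, and the scaling is the known one} (Corollary \ref{cor}). In particular, the invariance established in \cite{M2} characterizes the group generated by the short-diagonal map and the shift. Theorem \ref{main} gives the classification for corrugated polygons of any type, and Theorem \ref{long} treats generic polygons described by relations among nonconsecutive vertices. The invariance of the maps in our lists is due to the authors cited above. What is new is that the lists are complete.

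Section 2 contains the definitions and a short proof, following \cite{I}, that the known maps are invariant. In section 3 we show that an invariant map has a Lax representation that is a Laurent polynomial in the parameter, and that it is determined by one integer for each edge of the convex hull of the points $(j,w_j)$. This forces the map to be rational, and regular at generic polygons with constant coefficients. Linearizing there and using Pick's formula, we find that the points $(j,w_j)$ fill two adjacent rows of a lattice. The last section discusses what remains open.

The idea of recording a discrete symmetry by integers on the edges of a Newton polygon comes from dimer integrable systems \cite{GK,FoM,GI}, where the symmetries are assumed from the start to be cluster transformations. Our use of incidence varieties to prove double transitivity is the classical one of \cite{H}.

\section{Background and initial results}

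\subsection{Moving frames, scalings and local rules}

We work over $\C$; real constructions are included by complexification. The symbol $\propto$ means equality up to a nonzero scalar factor. Throughout, $J\subset\Z$ is a finite set with
\[
\min J=0,\qquad \max J=n+1,\qquad \gcd J=1,\qquad |J|\ge3 .
\]

\begin{definition}[Corrugated polygon \cite{I}]
A polygon $(x_k)_{k\in\Z}$ in $\PP^n$ is \emph{$J$-corrugated} if it has lifts $V_k\in\C^{n+1}$, any $n+1$ consecutive ones independent, such that
\begin{equation}\label{rel}
\sum_{j\in J}a_k^jV_{k+j}=0,\qquad a_k^j\ne0 .
\end{equation}
\end{definition}

For $J=\{0,\dots,n+1\}$ this is simply a generic polygon. We call the $a_k^j$, $j\in J$, the variables at \emph{site} $k$. We write $\sigma$ for the shift $k\to k+1$, and we often omit the subindex when it is $0$.

As in \cite{M2}, the moving frame $\rho_k=(V_k,\dots,V_{k+n})$ satisfies $\rho_{k+1}=\rho_kK_k$. Here $K=K[a^j]$ is the companion matrix with ones directly below the diagonal, last column $-(a^0,\dots,a^n)^T/a^{n+1}$ and zeros elsewhere, where $a^j=0$ for $j\notin J$.

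A change of \emph{gauge} is a substitution $V_k\to V_k/\beta_k$, $a_k^j\to\alpha_ka_k^j\beta_{k+j}$. It multiplies $a_k^j/a_k^0$ by $\beta_{k+j}/\beta_k$. Since $\gcd J=1$, we can fix a product $\mu$ of such ratios and their inverses that is multiplied by $\beta_1/\beta_0$. (If $1\in J$, take $\mu=a^1/a^0$.) With $\mu_k=\sigma^k\mu$, the monomials
\[
y_k^j=\frac{a_k^j}{a_k^0\,\mu_k\mu_{k+1}\cdots\mu_{k+j-1}}
\]
are gauge invariant, and they are the coefficients of (\ref{rel}) in a suitable gauge. They are therefore a complete set of projective invariants. If $\Delta=\diag(1,\mu_0,\mu_0\mu_1,\dots,\mu_0\cdots\mu_{n-1})$, then for any nonzero factors $c_j$
\begin{equation}\label{delta}
K[c_jy^j]=\mu\,\Delta^{-1}K[c_ja^j]\,\sigma\Delta .
\end{equation}

A vector $w\in\C^J$ defines the \emph{scaling} $a_k^j\to t^{w_j}a_k^j$, with generator $\xi=\sum w_ja_k^j\,\partial/\partial a_k^j$. If $w_j$ is an affine function of $j$, the scaling is a change of gauge and we call it \emph{trivial}. Two scalings are \emph{equivalent} if one differs from a nonzero multiple of the other by a trivial one. Let $m_j$ be the total exponent in $\mu$ of the variables $a_k^j$, $k\in\Z$. Then $\sum m_j=0$ and $\sum jm_j=1$. Hence, by adding a unique trivial scaling, we can \emph{normalize} $w$ so that
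\begin{equation}\label{norm}
w_0=0,\qquad \sum_j m_jw_j=0 .
\end{equation}
For normalized $w$ we have $\xi y_k^j=w_jy_k^j$.

Fix a nonempty connected open set $\Omega\subset(\C^*)^J$, which may be arbitrarily small. Let $\LL$ be the field of meromorphic functions of the variables at finitely many sites, each site ranging over $\Omega$. Let $\LL_0\subset\LL$ be the field of rational functions. The shift is an automorphism of $\LL$ that fixes only the constants.

\begin{definition}[Local rule]
A \emph{local rule} $F$ is given on lifts by $\tilde V_k=\rho_k\,\sigma^k\rr$ with $\rr\in\LL^{n+1}$. We require that the points defined by the $\tilde V_k$ do not depend on the gauge, and that they generically form a $J$-corrugated polygon. That is, $N=\rho_0^{-1}\tilde\rho_0$ is invertible over $\LL$, and the $\tilde V_k$ satisfy (\ref{rel}) with coefficients $\sigma^k\tilde a^j$, where $\tilde a^j\in\LL^*$. Proportional vectors $\rr$ define the same rule, and the rule is \emph{rational} if $\rr$ can be taken over $\LL_0$.
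\end{definition}

Tildes will always refer to the new polygon. As observed in \cite{M2}, every rule has the parameter-free Lax representation
\begin{equation}\label{free}
N\tilde K=K\,\sigma N .
\end{equation}

\begin{definition}[Invariance]
A local rule is \emph{invariant} under a scaling $w$, taken normalized, if $\xi\tilde y^j=w_j\tilde y^j$ for all $j\in J$.
\end{definition}

These identities involve finitely many sites. For a rational rule they therefore hold if and only if the rule commutes with the scaling on projective classes of twisted polygons of one, or of every, sufficiently large period. This is the notion used in \cite{KS1,KS2,M2}, where the gauge is fixed by $\det\rho_k=1$ and accordingly $w_0=w_{n+1}=0$. The \emph{shifts} $\sigma^i$, given by $\tilde x_k=x_{k+i}$, are invariant under every scaling.

\subsection{Difference operators with a parameter}

Suppose that the $w_j$ are integers. Let $\A=\LL[z^{\pm1},t^{\pm1}]$ be the ring in which $t$ is central and $zc=\sigma(c)z$ for $c\in\LL$. We identify the monomial $z^it^l$ with the point $(i,l)\in\Z^2$, and set
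\[
s_j=z^jt^{w_j},\qquad S=\{s_j: j\in J\},\qquad D=\sum_{j\in J}a^js_j,\qquad M=\A/\A D .
\]
Let $V\in M$ be the class of $1$. Then $V,zV,\dots,z^nV$ is a basis of $M$ over $\LL[t^{\pm1}]$, and $z$ acts on coordinate vectors by $c\mapsto K(t)\,\sigma c$, where $K(t)=K[t^{w_j}a^j]$.

\begin{definition}[Lax generator]
An element $W\in M$ is a \emph{Lax generator} if $\A W=M$ and $\tilde DW=0$ for some $\tilde D=\sum\tilde a^js_j$ with all $\tilde a^j\in\LL^*$. It \emph{represents} a rule if its coordinate vector at $t=1$ is the vector $\rr$ of that rule.
\end{definition}

For a Lax generator the elements $W,zW,\dots,z^nW$ span $M$ over $\LL[t^{\pm1}]$, so they form a basis and $M\cong\A/\A\tilde D$. The matrix $N(t)\in\GL_{n+1}(\LL[t^{\pm1}])$ of this basis satisfies
\begin{equation}\label{lax}
N(t)\tilde K(t)=K(t)\,\sigma N(t),\qquad \tilde K(t)=K[t^{w_j}\tilde a^j].
\end{equation}
Conversely, the first column of a solution $N(t)\in\GL_{n+1}(\LL[t^{\pm1}])$ of (\ref{lax}) is a Lax generator.

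We will specialize to constant coefficients. Fix complex numbers $f_j$, $j\in J$, algebraically independent over $\Q$. Put $f=\sum f_js_j$, and let $C$ be the curve $f=0$ in $\TT=(\C^*)^2$. Let $\OO\subset\LL_0$ be the local ring of rational functions that are regular at the point $a_k^j=f_j$. A bar denotes the \emph{value} at this point. Define $\A_\OO$ and $M_\OO\subset M$ as above, with coefficients in $\OO$. Since $\overline{\sigma c}=\bar c$, taking values is a ring homomorphism from $\A_\OO$ to the commutative ring $\C[z^{\pm1},t^{\pm1}]$. It sends $D$ to $f$, and elements of $M_\OO$ to regular functions on $C$.

\subsection{The pentagram map and its generalizations}

Call a splitting $J=J_+\sqcup J_-$ \emph{admissible} if $J_+$ and $J_-$ are arithmetic progressions with the same difference, each with at least two terms. Its pentagram map \cite{I} is
\begin{equation}\label{T}
T(x)_k=\mathrm{span}(x_{k+j}:j\in J_+)\cap\mathrm{span}(x_{k+j}:j\in J_-),
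\end{equation}
and its scaling is $w=\mathbf 1_{J_-}$.

For $J=\{0,\dots,n+1\}$ and $n\ge2$ the difference can only be $1$ or $2$, so there are $n$ unordered admissible splittings. Those with $J_+=\{0,\dots,p\}$, $1\le p\le n-1$, give the inverses of the dented maps, up to a shift. The splitting into even and odd numbers gives the short-diagonal map. The exponents found for it in \cite{M2} are $\mathbf 1_{\rm odd}(j)$ for odd $n$ and $\frac jn-\frac{n+1}n\mathbf 1_{\rm odd}(j)$ for even $n$, and both are equivalent to $\mathbf 1_{\rm odd}$.

If $X$ is supported on $S$, we write $X_\pm$ for the part indexed by $J_\pm$. The next proof is the refactorization argument of \cite{I}, with attention paid to values.

\begin{proposition}\label{known}
For an admissible splitting, the maps $T^b$, $b\in\Z$, are rational local rules invariant under $\mathbf 1_{J_-}$. If $w$ is an integer vector equivalent to $\mathbf 1_{J_-}$, then $T^b$ is represented by a Lax generator $W_b\in M_\OO$ with value $f_+^b$.
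\end{proposition}

\begin{proof}
The two parts $S_\pm$ of $S$ are progressions in $\Z^2$ with a common difference $\theta$, so their sumset has $|S|-1$ points. Consider the left $\OO$-linear map
\[
X\mapsto X_-D_+-X_+D_-
\]
from operators supported on $S$ to operators supported on the sumset. Up to monomial factors, $f_\pm$ are coprime polynomials in $\theta$ of degrees $|S_\pm|-1$. Hence the value of this map has kernel $\C f$ and is onto. As $\OO$ is local, the map itself is onto, and its kernel is spanned by an operator $\tilde D$ with value $f$:
\begin{equation}\label{refact}
\tilde D_-D_+=\tilde D_+D_- .
\end{equation}
Put $W_1=D_+V=-D_-V$. Then $XW_1=(X_-D_+-X_+D_-)V$. Thus $\tilde DW_1=0$, and by surjectivity $W_1$ generates $M_\OO$. At $t=1$ it lies in both spaces in (\ref{T}), so it represents $T$. We used only that $D$ has coefficients in $\OO$ and value $f$. The step can therefore be repeated, and it gives $W_b$ for $b>0$.

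The right $\OO$-linear map $X\mapsto D_+X_--D_-X_+$ has the same value as the map above. Its kernel is spanned by an operator $\hat D$ with value $f$, and the previous step applied to $\hat D$ returns $D$. Hence $M_\OO$ has a generator $W_{-1}$ with $\hat DW_{-1}=0$ and $\hat D_+W_{-1}=V$. It represents the inverse of $T$, and repeating this step gives $W_b$ for $b<0$.

Finally, (\ref{refact}) determines each of $D,\tilde D$ from the other up to gauge, and it is preserved when $D_-$ and $\tilde D_-$ are multiplied by the same constant. So $T^{\pm1}$ and their iterates are invariant.
\end{proof}

\section{Classification of the scaling invariant rules}

\subsection{A polynomial Lax representation}

We begin with two lemmas that use the independence of the variables at different sites.

\begin{lemma}\label{simple}
Let $B$ be the companion matrix of $\sum_{i=0}^\ell b_i\theta^i$, where $b_0b_\ell\ne0$ and the nonzero $b_i$ are constant multiples of distinct variables at site $0$. If a subspace $U\subset\LL^\ell$ satisfies $U=B\,\sigma^mU$ for some $m\ge1$, then $U=0$ or $U=\LL^\ell$.
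\end{lemma}

\begin{proof}
Let $I$ be the finite set of sites on which the reduced echelon basis of $U$ depends. Since $B$ depends only on site $0$, the sets $I$ and $I+m$ agree outside $0$. If $I$ were nonempty, this would give $\min I=0$ and $\max I+m=0$, which is absurd. So $U$ is spanned by constant vectors, and $BU=U$.

The function $1$ and the nonzero ratios $b_i/b_\ell$, $i<\ell$, are linearly independent over $\C$. Hence $U$ is stable under the coefficient of each of them in $B$. In particular it is stable under the matrix with ones directly below the diagonal, and under the matrix unit in the upper right corner. These two generate the full matrix algebra.
\end{proof}

\begin{lemma}\label{holonomy}
Let $\Pi=K_0K_1\cdots K_{m-1}$, $\partial_k=a_k^0\,\partial/\partial a_k^0$ and $e_k=(\partial_k\Pi)\Pi^{-1}$. Given $r\ge0$, if $m$ is large then the $e_k$ with $r<k<m-r$ generate the Lie algebra $\gl_{n+1}(\LL_0)$.
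\end{lemma}

\begin{proof}
Take $\rho_0$ to be the identity, so that $\rho_k=K_0\cdots K_{k-1}$. Since $\partial_kK_k=\diag(1,0,\dots,0)K_k$, we have $e_k=V_k\otimes\phi_k$, where $\phi_k$ is the covector equal to $1$ on $V_k$ and to $0$ on $V_{k+1},\dots,V_{k+n}$. Any $n+1$ consecutive $\phi_k$ are independent, because they pair triangularly with the corresponding $V_k$.

If $e$ is an idempotent of rank one, then $[e,[e,X]]=eX+Xe-2eXe$ and $eXe$ is a multiple of $e$. So a Lie algebra containing $e$ and $X$ contains $eX$. Our Lie algebra therefore contains the products $e_ke_l=\phi_k(V_l)\,V_k\otimes\phi_l$.

By repeated use of (\ref{rel}), $\phi_k(V_l)$ is for $l>k+n$ a signed sum of distinct monomials. There is one for each descending path from $l$ to $k+n+1$ with steps $n+1-j$, where $j\in J$ and $j\le n$. These steps have greatest common divisor $1$, so $\phi_k(V_l)\ne0$ when $l-k$ is large. Letting $k$ and $l$ run over two distant blocks of $n+1$ consecutive integers, we obtain a basis of $\gl_{n+1}$.
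\end{proof}

Let now $w\in\C^J$ be normalized, and let $G\subset\C$ be the additive group generated by the $w_j$. The ring $\LL[G]$ spanned by the symbols $t^g$, $g\in G$, is a Laurent polynomial ring in finitely many variables.

\begin{proposition}\label{poly}
If a local rule is invariant under $w$, then (\ref{lax}) has a solution $N(t)\in\GL_{n+1}(\LL[G])$ with $N(1)=N$.
\end{proposition}

\begin{proof}
Embed $\LL[G]$ in $\LL[[\epsilon]]$ by $t^g=e^{g\epsilon}$. The ring homomorphism $R=\exp(\epsilon\xi):\LL\to\LL[[\epsilon]]$ commutes with $\sigma$, and it multiplies both $a^j$ and $\tilde y^j$ by $t^{w_j}$. By (\ref{delta}) and (\ref{free}) we have $N\tilde\Delta\,K[\tilde y^j]\propto K\,\sigma(N\tilde\Delta)$. Apply $R$ and use (\ref{delta}) again. We find that $A=R(N\tilde\Delta)\tilde\Delta^{-1}$ satisfies
\[
A\tilde K(t)\propto K(t)\,\sigma A,\qquad A|_{\epsilon=0}=N .
\]
All the coefficients of the series $A$ depend only on the sites in one interval $[-r,r]$.

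We first show that $A$ is proportional to a matrix over $\LL[G]$. Iteration gives $A\tilde\Pi(t)\propto\Pi(t)\,\sigma^mA$. For $r<k<m-r$ the derivation $\partial_k$ kills $A$ and $\sigma^mA$. Taking logarithmic derivatives and removing the scalar parts, we get
\[
A\,\tilde e_k^{\,\circ}=e_k^\circ A,
\]
where $e_k^\circ$ and $\tilde e_k^{\,\circ}$ are the traceless parts of $(\partial_k\Pi(t))\Pi(t)^{-1}$ and $(\partial_k\tilde\Pi(t))\tilde\Pi(t)^{-1}$. This is a linear system for $A$ with coefficients in $\LL[G]$. For large $m$ only scalars commute with all the $e_k^\circ$, since by Lemma \ref{holonomy} this is already so at $t=1$. The solution space is therefore one-dimensional. Hence $A=cB$, where $c\in\LL((\epsilon))$ and the entries of $B$ are elements of $\LL[G]$ with no common factor.

Next we show that $B$ is invertible over $\LL[G]$. We have $B\tilde K(t)=\gamma K(t)\,\sigma B$ for a scalar $\gamma$. Both $K(t)$ and $\tilde K(t)$ are invertible over $\LL[G]$, so comparing common factors shows that $\gamma$ is a unit. Thus $\sigma\det B$ is a unit times $\det B$. The two have the same support in $G$, so this unit lies in $\LL$. The ratios of the coefficients of $\det B$ are then fixed by $\sigma$, and $\det B$ is an $\LL^*$-multiple of some $p\in\C[G]$.

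Suppose that $p$ has an irreducible factor $p_1$. Since $p_1$ does not divide $B$, the Nullstellensatz gives a character $\tau:G\to\C^*$ with $p_1(\tau)=0$ and $B(\tau)\ne0$. The column space $U$ of $B(\tau)$ is then nonzero and proper, and $U=K(\tau)\,\sigma U$. This contradicts Lemma \ref{simple}.

So $B$ is invertible, and $c$ is a unit of $\LL[[\epsilon]]$. The matrix $N(t)=c(0)B$ has $N(1)=N$ and satisfies (\ref{lax}) up to a unit of $\LL[G]$. Taking determinants shows that this unit does not depend on $t$, and by (\ref{free}) it equals $1$.
\end{proof}

\subsection{Lax generators at constant coefficients}

In this subsection and the next, the $w_j$ are integers, $w_0=0$, and $S$ generates $\Z^2$. Let $P$ be the convex hull of $S$. For an edge $e$ of $P$, let $\ell_e$ be its lattice length. Let $\nu_e:\Z^2\to\Z$ be the primitive linear form that attains its minimum $h_e$ on $P$ along $e$. The points of $S$ have distinct first coordinates, so no edge is vertical. We call $e$ \emph{lower} if $\nu_e(t)>0$, and \emph{upper} otherwise. The horizontal width of $e$ is $\ell_e|\nu_e(t)|$, and
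\begin{equation}\label{balance}
\sum_e\ell_e\nu_e=0,\qquad \sum_{e\ {\rm lower}}\ell_e\nu_e(t)=n+1 .
\end{equation}

Let $\A_e^p$ be the $\LL$-span of the monomials with $\nu_e\ge p$, and let $M_e^p=\A_e^pV$. The \emph{initial form} $X_e$ of $X\in\A$ is the sum of its terms of least degree $\nu_e$. Initial forms are multiplicative. It follows that $M_e^p/M_e^{p+1}$ is the space of forms of degree $p$ modulo left multiples of $D_e$. It has dimension $\ell_e$, and the analogous quotient over $\OO$ is free of rank $\ell_e$, since the extreme coefficients of $D_e$ are units.

\begin{lemma}\label{q}
For every Lax generator $W$ there are integers $q_e$ such that $\A_e^pW=M_e^{p+q_e}$ for all $e$ and $p$. They satisfy $\sum_e\ell_eq_e=0$.
\end{lemma}

\begin{proof}
Write $D_e=(\sum_{i=0}^{\ell_e}b_i\theta^i)s$, where $s$ is the left endpoint of $e$ and $\theta$ is its primitive direction. By Lemma \ref{simple}, $M_e^p/M_e^{p+1}$ is a simple $\LL[\theta^{\pm1}]$-module for $p=h_e$. Multiplying by monomials, we see that it is simple for every $p$.

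Since $V$ and $W$ both generate $M$, we have $M_e^c\subset\A_e^0W\subset M_e^{-c}$ for large $c$. Let $q_e$ be the largest integer with $\A_e^0W\subset M_e^{q_e}$. By simplicity $M_e^{q_e}=\A_e^0W+M_e^{q_e+1}$, and so $M_e^{q_e+i}=\A_e^iW+M_e^{q_e+i+1}$ for all $i$. Hence $M_e^{q_e}=\A_e^0W+M_e^c=\A_e^0W$, which proves the first assertion.

For an integer vector $p=(p_e)$ consider the $\LL[t]$-module $\Lambda(p)=\bigcap_{e\ {\rm lower}}M_e^{p_e}$. Let the lower boundary of $P$ be the graph of $\varphi$. We claim that
\begin{equation}\label{basis}
t^{\lceil\varphi(i)\rceil}z^iV,\quad 0\le i\le n,\quad\text{is an $\LL[t]$-basis of }\Lambda(h).
\end{equation}
These elements clearly belong to $\Lambda(h)$. Conversely, suppose that $X=\sum c_{il}z^it^l$, with $0\le i\le n$, has a term below the graph. Among the terms for which $\varphi(i)-l$ is largest, take the one with the largest $i$. Let $e$ be the lower edge lying over an interval $[j,j']$ with $j\le i<j'$. By convexity $X_e$ has degree less than $h_e$, and its $z$-exponents lie in $[j,i]$. It is thus too narrow to be a left multiple of $D_e$, and $XV\notin M_e^{h_e}$. This proves (\ref{basis}). The same argument for $\tilde D$ shows that the elements $t^{\lceil\varphi(i)\rceil}z^iW$ form a basis of $\Lambda(h+q)$.

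Each $\Lambda(p)$ lies between two modules $t^{\pm c}\Lambda(h)$, so it is free of rank $n+1$, and $t\Lambda(p)$ has codimension $n+1$ in it. Raising one $p_e$ by $1$ gives a subspace of codimension at most $\ell_e$. We reach $t\Lambda(p)$ by raising each $p_e$ exactly $\nu_e(t)$ times, in any order. By (\ref{balance}), every such step must have codimension exactly $\ell_e$.

Compare now $\Lambda(h)$ and $\Lambda(h+q)$ with a common submodule $\Lambda(p)$. The change of basis between them has determinant $\det N(t)$, so the order of this determinant at $t=0$ is $\sum_{e\ {\rm lower}}\ell_eq_e$. Replacing $t$ by $t^{-1}$, its order at $t=\infty$ is $\sum_{e\ {\rm upper}}\ell_eq_e$. Since $\det N(t)$ is a monomial in $t$, the two orders add up to zero.
\end{proof}

We recall two standard facts. Bertini's theorem \cite[Th.~6.3]{J} says that, for a morphism from a smooth irreducible complex variety to affine space with image of dimension at least two, the preimage of a generic hyperplane is smooth and irreducible. Hence the curve $f(z^b,t^b)=0$ in $\TT$ is smooth and irreducible for every $b\ge1$. Also, the initial forms $f_e$ have simple roots. By the Newton--Puiseux construction, the compactification of $C$ is therefore obtained by adding $\ell_e$ \emph{punctures} for each edge $e$, at which a monomial $s$ has order $\nu_e(s)$.

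Fix $\zeta\in\C$ transcendental over the field $\Q(f)$ generated by the $f_j$. Write $g^\zeta(z,t)=g(\zeta z,t)$, and put
\[
Z=\{f=f^\zeta=0\}\subset\TT .
\]
Let $E$ be the space of restrictions to $Z$ of Laurent polynomials supported on $S$. Since $f$ and $f^\zeta$ are independent, $\dim E\le|S|-2$.

\begin{proposition}\label{unit}
Let $W$ be a Lax generator, with integers $q_e$.
\begin{enumerate}
\item[(a)] We have $\bigcap_eM_e^{q_e}=\LL W$. After multiplication by an element of $\LL^*$, $W$ belongs to $M_\OO$, and its value $u$ is defined over $\Q(f)$, has no zeros on $C$, and has order $q_e$ at the punctures of $e$.
\item[(b)] The space $E$ is stable under multiplication by $\chi=u^\zeta/u$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The map $M\to\bigoplus_eM/M_e^{q_e}$ comes from a map of free $\OO$-modules, because the successive quotients of the filtrations are free over $\OO$. Restrict it to the span of finitely many basis vectors $z^it^lV$, enough to contain $W$. We get a finite matrix over $\OO$ whose kernel over $\LL$ contains $W$.

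The kernel of the value of this matrix consists of regular functions on $C$ of order at least $q_e$ at the punctures of $e$. As $\sum\ell_eq_e=0$, a nonzero function of this kind has exactly these orders and no zeros on $C$. It is therefore unique up to a constant. The rank of a matrix cannot increase on taking values, so the matrix and its value both have one-dimensional kernel. Cramer's rule now gives a vector over $\OO$, with nonzero value, that spans the kernel. The value of the matrix is defined over $\Q(f)$, and the finite span was arbitrarily large, so (a) follows.

(b) The value of $N(t)$ is the matrix of multiplication by the unit $u$. It is invertible and commutes with the value of $K(t)$. Since $\det N(t)$ is a monomial in $t$, the matrix $N(t)$ is invertible over $\OO[t^{\pm1}]$. Normalizing $\tilde a^{n+1}=a^{n+1}$, we see from (\ref{lax}) that $\tilde D$ has coefficients in $\OO$ and value $f$. Write $W=AV$ with $A\in\A_\OO$. Then
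\begin{equation}\label{darboux}
\tilde DA=BD
\end{equation}
for some $B\in\A_\OO$. Taking values gives $\bar B=\bar A$, and this polynomial restricts to $u$ on $C$.

Given $g=\sum g_js_j$ with $g_j\in\C$, define
\[
\delta c=\sum_{j,k}\zeta^kg_j\,\overline{\partial c/\partial a_k^j}\qquad(c\in\OO),
\]
and apply $\delta$ to operators coefficient by coefficient. Since $\delta(\sigma c)=\zeta\,\delta c$, we have $\delta(XY)=\delta X\cdot\bar Y+\bar X^\zeta\,\delta Y$. Also $\delta D=g$. Thus (\ref{darboux}) gives
\[
\delta\tilde D\cdot\bar A+f^\zeta\,\delta A=\delta B\cdot f+\bar A^\zeta g .
\]
On $Z$ this reads $\delta\tilde D=\chi g$, and $\delta\tilde D$ is supported on $S$.
\end{proof}

\subsection{The shape of the Newton polygon}

Let $\Bbbk\subset\C$ be the algebraic closure of $\Q(\zeta)$. The $f_j$ are algebraically independent over $\Bbbk$. The group $\Gamma=\mathrm{Aut}(\C/\Bbbk(f))$ acts on $Z$.

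\begin{lemma}\label{galois}
The set $Z$ has $2\Area(P)$ points, and $\Gamma$ acts transitively on it. If $|S|\ge6$ and $P$ is not a triangle, the action is doubly transitive.
\end{lemma}

\begin{proof}
By Bernstein's theorem \cite{B}, two Laurent polynomials with Newton polygon $P$ have $2\Area(P)$ common zeros in $\TT$, counted with multiplicity, provided that for each edge their initial forms have no common zero in $\TT$. This condition holds for $f$ and $f^\zeta$. Indeed, the resultant of $f_e$ and $f_e^\zeta$ is a polynomial in the $f_j$ over $\Bbbk$, and it does not vanish when $f_e$ is specialized to a binomial, because $\zeta$ is not a root of unity.

The pairs $(g,p)$, with $g$ supported on $S$ and $g(p)=g^\zeta(p)=0$, form a vector bundle over $\TT$. This is an integral scheme over $\Bbbk$, so its finite fiber over the generic point $g=f$ is the spectrum of a field. Hence the points of $Z$ are simple and conjugate under $\Gamma$.

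In the same way, the pairs $(p,p')\in Z^2$ for which the four conditions
\[
g(p)=g^\zeta(p)=g(p')=g^\zeta(p')=0
\]
are linearly independent form a single orbit. Suppose that $|S|\ge6$ and that the conditions are dependent for two distinct points $p,p'\in Z$. We must show that $P$ is a triangle.

Put $\eta=p'/p\in\TT$ and $\eta_j=s_j(\eta)$. The four conditions have the same rank as the rows $(1,\zeta^j,\eta_j,\zeta^j\eta_j)$, $j\in J$. If three or more of these rows have rank two, then $\eta_j$ and $\zeta^j\eta_j$ are both affine functions of $\zeta^j$ on them, so $\eta_j$ is constant on them. Since $S$ generates $\Z^2$ and $\eta\ne1$, this cannot hold on all of $J$. So the total rank is three.

Thus $f$ satisfies three independent linear equations over $\Bbbk(p,\eta)$, and this field has transcendence degree at least three over $\Bbbk$. In particular $\eta$ is not defined over $\Bbbk$. There is also a relation
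\begin{equation}\label{mobius}
(\alpha+\beta\zeta^j)\,\eta_j=\alpha'+\beta'\zeta^j\qquad(j\in J)
\end{equation}
over $\Bbbk(\eta)$, in which neither $(\alpha,\beta)$ nor $(\alpha',\beta')$ is zero.

Let $s$ be any monomial with $s(\eta)\notin\Bbbk$. Choose a discrete valuation $v$ of $\Bbbk(\eta)$, trivial on $\Bbbk$, with $v(s(\eta))\ne0$. The $\zeta^j$ are distinct elements of $\Bbbk^*$, so $v(\alpha+\beta\zeta^j)=\min(v(\alpha),v(\beta))$ with at most one exception, and likewise for $\alpha',\beta'$. By (\ref{mobius}), $v(\eta_j)$ is constant with at most two exceptions. So there is a line $L$, not parallel to $s$, containing at least $|S|-2$ points of $S$.

As $|S|\ge6$, there is only one such line. Consequently $s(\eta)\in\Bbbk$ for all $s$ parallel to $L$. This holds for no other $s$, since $\Bbbk$ is algebraically closed and $\eta$ is not defined over it. Divide all the $\eta_j$ by one of those belonging to $L$, adjusting $\alpha$ and $\beta$. Then $\eta_j\in\Bbbk$ exactly when $s_j\in L$.

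If the rows belonging to $L$ have rank three, they determine the relation (\ref{mobius}), which can then be taken over $\Bbbk$. If they have rank two, then $\eta_j=1$ on $L$, and so $(\alpha',\beta')=(\alpha,\beta)$. In both cases (\ref{mobius}) forces $\alpha+\beta\zeta^j=0$ whenever $s_j\notin L$. Only one point of $S$ can therefore lie off $L$, and $P$ is a triangle.
\end{proof}

\begin{proposition}\label{shape}
Let $W$ be a Lax generator. Either $W\propto sV$ for a monomial $s$, or $w$ is equivalent to the scaling of an admissible splitting and $W\propto sW_b$ for a monomial $s$ and some $b\in\Z$.
\end{proposition}

\begin{proof}
Let $q_e$, $u$ and $\chi$ be as in Proposition \ref{unit}.

\emph{Case 1: there is $m\in\Q^2$ with $q_e=\nu_e(m)$ for all $e$.} Choose $b\ge1$ with $bm\in\Z^2$, and let $s'$ be the monomial with exponent $bm$. The function $u^b/s'$ has no zeros or poles on the compactified curve, so it is constant. On the irreducible curve $f(z^b,t^b)=0$ we then have $u(z^b,t^b)\propto s'$. The left side is unchanged when $z$ and $t$ are multiplied by $b$th roots of unity, and so $m\in\Z^2$. If $s$ is the monomial with exponent $m$, then $sV\in\bigcap M_e^{q_e}=\LL W$.

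\emph{Case 2: there is no such $m$.} Then $P$ is not a triangle. Indeed, for a triangle $\sum\ell_e\nu_e=0$ is the only linear relation among the $\nu_e$, and the $q_e$ satisfy it.

We first show that $\chi$ is not constant on $Z$. Suppose it is. Its value is then fixed by all automorphisms of $\C$ over $\Q(f,\zeta)$, so it equals $\chi_0(\zeta)$ for a nonzero rational function $\chi_0$ over $\Q(f)$. By the Nullstellensatz, the implication
\[
f(z,t)=f(\zeta z,t)=0\quad\Longrightarrow\quad u(\zeta z,t)=\chi_0(\zeta)\,u(z,t)
\]
then holds in every extension of $\Q(f)$, for every $\zeta$ transcendental over $\Q(f)$. We apply it in the field of Puiseux series in $t$. Each lower edge $e$ gives a root $z_e$ of $f$ of order $\nu_e(z)/\nu_e(t)$, at which $u$ has order $q_e/\nu_e(t)$. Any two lower edges can be labeled so that $z_{e'}/z_e$ has positive order, and we take $z=z_e$ and $\zeta=z_{e'}/z_e$. If $\kappa$ is the order of $\chi_0$ at $0$, comparing orders shows that
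\[
\frac{q_e-\kappa\,\nu_e(z)}{\nu_e(t)}
\]
has the same value $\lambda_-$ for all lower edges. With Puiseux series in $t^{-1}$ we find that it has the same value $\lambda_+$ for all upper edges. By (\ref{balance}), $0=\sum\ell_eq_e=(n+1)(\lambda_--\lambda_+)$. Hence $m=(\kappa,\lambda_-)$ puts us in Case 1, a contradiction.

So $\chi$ has at least two level sets $Z_i$ in $Z$. They are permuted transitively by $\Gamma$, and so they have the same size. By Proposition \ref{unit}(b), $E$ is stable under all polynomials in $\chi$, and therefore
\[
E=\bigoplus_iE|_{Z_i}.
\]
Suppose that the $Z_i$ have more than one point. Since $E$ contains the constants and separates points, each summand has dimension at least two. Then $|S|\ge\dim E+2\ge6$, and the action is doubly transitive by Lemma \ref{galois}. This is impossible, because it preserves the nontrivial partition into the $Z_i$. Hence the $Z_i$ are single points, and $\dim E=|Z|$.

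If $P$ has $n_i$ interior and $n_b$ boundary lattice points, Pick's formula now gives
\[
2n_i+n_b-2=2\Area(P)=\dim E\le|S|-2\le n_i+n_b-2 .
\]
Thus $n_i=0$ and $S=P\cap\Z^2$. A convex lattice polygon without interior lattice points either lies between two adjacent parallel lattice lines or is equivalent to the triangle with vertices $(0,0),(2,0),(0,2)$; see \cite{A,R}. As $P$ is not a triangle, $S$ consists of two rows of consecutive lattice points on adjacent lines, each row having at least two points. Their projections $J_\pm$ form an admissible splitting, and $w$ is equivalent to $\mathbf 1_{J_-}$.

It remains to identify $W$. Write $f_\pm=s_\pm p_\pm(\theta)$, where $\theta$ is the primitive direction of the rows and $s_\pm$ are their first points. The monomials $\theta$ and $s_-/s_+$ are coordinates on $\TT$, and $C$ is the graph $s_-/s_+=-p_+(\theta)/p_-(\theta)$. Hence $C$ is the $\theta$-line with $0$, $\infty$ and the roots of $p_+$ and $p_-$ removed, and these four sets of punctures correspond to the four edges.

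It follows that $u$ is a constant times a product of powers of $\theta$, $p_+$ and $p_-$. Since $f_-=-f_+$ on $C$, we get $u\propto sf_+^b$ for a monomial $s$ and an integer $b$. By Proposition \ref{known}, $sf_+^b$ is the value of the Lax generator $sW_b\in M_\OO$. By Proposition \ref{unit}(a), $sW_b$ has the same integers $q_e$ as $W$, and so $W\propto sW_b$.
\end{proof}

\subsection{The case of $\PP^n$}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $F$ be a local rule on $J$-corrugated polygons that is not a shift, and let $w\in\C^J$ be a nontrivial scaling. Then $F$ is invariant under $w$ if and only if there is an admissible splitting $J=J_+\sqcup J_-$ such that $w$ is equivalent to $\mathbf 1_{J_-}$ and
\[
F=\sigma^iT^b\qquad\text{for some } i,b\in\Z,
\]
where $T$ is the map (\ref{T}). In particular, every such rule is rational and has a rational local inverse.
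\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{known}. For necessity, normalize $w$ and take $N(t)$ from Proposition \ref{poly}. The group $G$ is free abelian of positive rank. For each surjective homomorphism $\pi:G\to\Z$, the substitution $t^g\to t^{\pi(g)}$ gives a Lax generator that represents $F$, with the integer exponents $\pi(w_j)$. The corresponding set $S$ generates $\Z^2$, because $\sum m_j\,(j,\pi(w_j))=(1,0)$ by (\ref{norm}) and the $\pi(w_j)$ generate $\Z$.

Apply Proposition \ref{shape} and set $t=1$. Since $F$ is not a shift, $\pi(w)$ is equivalent to the scaling of an admissible splitting, and $F=\sigma^iT^b$ for that splitting.

There are finitely many splittings, and a normalized primitive integer vector is determined up to sign by its equivalence class. So there are only finitely many $\pi$. Hence $G$ has rank one, and $w$ is proportional to $\pi(w)$.
\end{proof}

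\begin{corollary}\label{cor}
Consider local rules on generic polygons in $\PP^n$, $n\ge2$.
\begin{enumerate}
\item[(a)] A rule is invariant under some nontrivial scaling if and only if it equals $\sigma^iT^b$, where $T$ is the short-diagonal map or a dented map.
\item[(b)] The rules invariant under the scaling of \cite{M2} are exactly the $\sigma^iT^b$ with $T$ the short-diagonal map.
\item[(c)] A rule that is not a shift has at most one nontrivial scaling, up to equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is the theorem for $J=\{0,\dots,n+1\}$. For $n\ge3$ the second differences of the $n$ vectors $\mathbf 1_{J_-}$ have distinct supports, so these scalings are pairwise inequivalent. For $n=2$ the two splittings give the pentagram map and, up to a shift, its inverse. This proves (b). The normalized scalings that leave a rule invariant form a vector space. By the theorem this space is contained in finitely many lines, which proves (c).
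\end{proof}

\subsection{The case of nonconsecutive vertices}

Let $d=|J|-2\ge2$. The lifts of a generic polygon in $\PP^d$ satisfy a relation (\ref{rel}), unique up to gauge. Such a polygon therefore has invariants $y_k^j$ attached to $J$. When $d<n$ they do not determine it, so we restate the definitions.

A \emph{rational local rule in $\PP^d$} has the form $\tilde x_k=\Psi(x_{k-r},\dots,x_{k+r})$, where $\Psi$ is rational and projectively equivariant, and generically any $d+1$ of the points $\tilde x_j$, $j\in J$, span $\PP^d$. It is \emph{invariant} under a normalized scaling $w\in\C^J$ if each $\tilde y^j$ is a rational function of finitely many $y_k^l$, homogeneous of degree $w_j$. For an admissible splitting, formula (\ref{T}) read in $\PP^d$ defines the long-diagonal map of \cite{IK}.

\begin{theorem}\label{long}
Let $F$ be a rational local rule in $\PP^d$ that is not a shift, and let $w\in\C^J$ be nontrivial. Then $F$ is invariant under $w$ if and only if $w$ is equivalent to the scaling of an admissible splitting of $J$ and $F=\sigma^iT^b$, where $T$ is the long-diagonal map of that splitting.
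\end{theorem}

\begin{proof}
We may assume $d<n$. Let $V_k\in\LL_0^{n+1}$ solve (\ref{rel}) with $\rho_0$ the identity. A generic polygon in $\PP^d$ has lifts $v_k=YV_k$, where $Y=(v_0,\dots,v_n)$ is a generic $(d+1)\times(n+1)$ matrix, and $\sigma Y=YK$. Applying $Y$ turns a rational rule on $J$-corrugated polygons into a rule in $\PP^d$ with the same $\tilde y^j$, and it turns $T$ into the long-diagonal map. By Theorem \ref{main}, it suffices to prove that every $F$ with all $\tilde y^j\in\LL_0$ arises in this way.

Put $\Phi(a,Y)=(\tilde v_0,\dots,\tilde v_n)\tilde\Delta$. This matrix has rank $d+1$, and up to a scalar it does not depend on the lifts $\tilde v_k$. By equivariance and (\ref{delta}),
\begin{equation}\label{Phi}
\Phi(a,gY)\propto g\,\Phi(a,Y)\quad(g\in\GL_{d+1}),\qquad \sigma\Phi\propto\Phi\,K[\tilde y^j].
\end{equation}
Let $\tilde\Pi$ be the product of the first $m$ shifts of $K[\tilde y^j]$; it does not depend on $Y$. Iterating the second relation gives
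\[
\Phi(\sigma^ma,Y')\propto\Phi(a,Y'\Pi^{-1})\,\tilde\Pi .
\]
Suppose that $\Phi$ involves only the sites in $[-r,r]$. Apply $\partial_k$ with $r<k<m-r$, keeping $Y'$ fixed, and then give the $a_k^j$ generic complex values. We find that the pair $(X,\tilde X)=(e_k,(\partial_k\tilde\Pi)\tilde\Pi^{-1})$ satisfies
\[
d\Phi_Y(YX)\in\Phi(Y)\tilde X+\C\,\Phi(Y)\qquad\text{for generic }Y .
\]

This condition says that the projectivization of $\Phi$ relates the vector fields defined by $X$ and $\tilde X$. The pairs that satisfy it therefore form a Lie subalgebra of $\gl_{n+1}\oplus\gl_{n+1}$. By Lemma \ref{holonomy} it projects onto the first factor. By Levi's theorem the projection has a section over $\mathfrak{sl}_{n+1}$. Integrating it gives a homomorphism $\iota:\SL_{n+1}\to\GL_{n+1}$ with
\[
\Phi(Yh)\propto\Phi(Y)\,\iota(h).
\]
The group $\SL_{n+1}$ is transitive on the matrices $Y$ of rank $d+1$. So the projective class of $\Phi$ is defined, and has full rank, at all of them.

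At $Y_0=(I\ \ 0)$, relation (\ref{Phi}) gives $\Phi(Y_0)\,\iota(\diag(g,I))=g\,\Phi(Y_0)$ for $g\in\SL_{d+1}$, since this group has no nontrivial characters. Thus the restriction of $\iota$ to $\SL_{d+1}$ has the standard representation as a quotient. A representation of $\SL_{n+1}$ of dimension $n+1$ is trivial, standard, or dual to the standard one. As $d\ge2$, only the standard one is possible, say $\iota(h)=N^{-1}hN$. Schur's lemma gives $\Phi(Y_0)\propto Y_0N$, and by transitivity $\Phi(Y)\propto YN$ for all $Y$ of full rank.

This last condition is a linear system for $N$ with coefficients in $\LL_0$, and it determines $N$ up to a scalar. We may therefore take $N\in\GL_{n+1}(\LL_0)$. Now (\ref{Phi}) gives $NK[\tilde y^j]\propto K\,\sigma N$. Hence the first column $\rr$ of $N$ produces a $J$-corrugated polygon with invariants $\tilde y^j$, whose image under a generic $Y$ is the polygon produced by $F$. In particular it does not depend on the gauge, and it is the required rule.
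\end{proof}

\section{Discussion}

Theorems \ref{main} and \ref{long} show that the scaling method of \cite{KS1,M2}, applied to local maps on projective polygons, produces the maps of \cite{I,IK} and their shifted iterates, and nothing else. This confirms the expectation stated at the end of \cite{M2}: a local discretization of an AGD flow has a nontrivial scaling only if it is one of these iterates. It does not follow that the remaining maps fail to be integrable, since a spectral parameter could have a different origin.

We have used scalings in the sense of \cite{M2}, with exponents independent of $k$. If a rule is invariant under a scaling whose exponents are periodic in $k$, it is also invariant under the shifts of that scaling, and so under their average. Our theorems apply whenever this average is nontrivial. We have not treated the case of a trivial average, nor one-parameter groups that do not act diagonally on the invariants, and we do not know whether they lead to further maps.

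\end{document}
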